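\documentclass[amsmath,amssymb]{revtex4}
\usepackage{bm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\E}{\mathbb{E}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\sd}{\operatorname{sd}}
\newcommand{\tO}{\widetilde{O}}

\begin{document}

\title{Optimal Quantum Dimensionality Reduction by Linear Discriminant Analysis}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Linear discriminant analysis (LDA) reduces $M$ vectors of dimension $D$, drawn from $n$ classes, to $d$ discriminant features. We determine, up to logarithmic factors, how many queries to a block-encoding of the data are needed to prepare the reduced data set as a quantum state. If the reduced vectors are written in $r\ge d$ coordinates and the error is $\epsilon$, our algorithm makes
\[
\tO\left(\frac{\kappa}{\Delta}\sqrt{\frac{\min\{n,D\}}{d}}\;\min\left\{\frac{r}{r-d+1},\frac1{\epsilon^{2}}\right\}\right)
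\]
queries, where $\kappa$ is the condition number of the encoded data and $\Delta$ is the gap between the retained and the discarded directions. We prove a lower bound that matches this whole product whenever $\min\{n,D\}\ge4d$. Compared with earlier algorithms, the number of classes takes the place of the data dimension, and the retained eigenvalues need not be told apart. The bounds also show that the size of the output register matters. With one spare qubit the cost is polylogarithmic in $1/\epsilon$, while exactly $d$ coordinates cost a further factor $\min\{d,\epsilon^{-2}\}$ that no algorithm can avoid.
\end{abstract}

\maketitle

\section{Introduction}

Learning from high-dimensional data usually begins by replacing each vector with a much shorter one. Principal component analysis (PCA) does this by keeping the directions of largest variance. When the data carry class labels, Fisher's linear discriminant analysis (LDA) is often the better choice, because it keeps the directions along which the classes are far apart relative to their own spread \cite{Fisher}.

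Both methods have quantum versions. Lloyd, Mohseni and Rebentrost gave a quantum PCA algorithm \cite{LMR}, and Yu et al.\ used it to compress a whole data set in superposition \cite{YGLW}. Cong and Duan showed how to prepare the discriminant directions \cite{CD}. Yu, Guo and Lin \cite{YGL} then posed the problem that we study, which is to prepare the state $\sum_{i,j}y_{ij}|i\rangle|j\rangle$ of the LDA-reduced data. For $M$ vectors of dimension $D$ and a polylogarithmic target dimension $d$, they state the runtime
\begin{equation}
O\big[\sqrt D\,\mathrm{polylog}(MD)\,(k_\lambda^{3.5}\epsilon_\lambda^{-3}+k_\sigma^{4.5}\epsilon_\sigma^{-3})\big],
\label{eq:old}
\end{equation}
where $k_\lambda,k_\sigma$ are effective condition numbers and $\epsilon_\lambda,\epsilon_\sigma$ are phase estimation errors.

Block-encodings and the quantum singular value transformation (QSVT) \cite{GSLW,CGJ} make parts of this task cheaper. Kerenidis and Luongo whiten and then filter the data state in slow feature analysis, a close relative of LDA \cite{KL}. Liu et al.\ block-encode the scatter matrices of uncentered data \cite{Liu}. The most recent work, by Ahammad \cite{Ahammad}, treats generalized singular values as principal angles. It shows that resolving these angles to precision $\Delta$ takes $\widetilde\Theta(\kappa/\Delta)$ queries at condition number $\kappa$, and it block-encodes the discriminant map without inverting the within-class scatter.

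However, filtering the whitened data succeeds with probability about $d/D$, and it leaves each vector written in $D$ coordinates. The algorithms of Refs.~\cite{YGLW,YGL,Li,Yang} do output $d$ coordinates, but they resolve individual eigenvalues and pay polynomially for precision. To our knowledge, no lower bound was known for the compression itself.

Here we give an algorithm for the full task and prove it optimal. It starts from the space of class labels, whose dimension is the number $n$ of classes, and obtains coordinates by orthonormalizing a random sketch. The lower bound is the main technical contribution. It shows that any choice of an orthonormal frame for a hidden subspace is far from every low-degree polynomial unless the frame has spare columns. It is in the spirit of Bourgain's Fourier tail bound for Boolean functions \cite{Bourgain}, but the obstruction is a rank deficiency. Like the lower bound for non-coherent index erasure \cite{LR}, it allows the algorithm to leave arbitrary garbage.

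Section~\ref{sec:2} recalls classical LDA. Section~\ref{sec:3} states the problem and gives the algorithm. Section~\ref{sec:4} proves the upper and lower bounds and compares them with earlier work, and Sec.~\ref{sec:5} concludes. The longer proofs are in the appendices.

\section{Review of Classical LDA Dimensionality Reduction}\label{sec:2}

Let $X\in\mathbb R^{M\times D}$ have the centered data vectors as its rows. Suppose that class $c$ has $M_c\ge1$ members with mean $\bm\mu_c$. Define the isometry $E\in\mathbb R^{M\times n}$ by $E_{ic}=M_c^{-1/2}$ if sample $i$ lies in class $c$, and $E_{ic}=0$ otherwise. The total, between-class and within-class scatter matrices are
\begin{equation}
S_T=X^TX,\qquad S_B=X^TEE^TX=\sum_cM_c\bm\mu_c\bm\mu_c^T,\qquad S_W=S_T-S_B .
\end{equation}
Reference~\cite{YGL} omits the usual weights $M_c$. For classes of equal size this only rescales the eigenvalues.

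LDA keeps the $d$ leading solutions of $S_B\bm\omega=\lambda S_W\bm\omega$. These have a classical description by principal angles \cite{BG}. Let $P$ be the projector onto the column space of $X$, and take a singular value decomposition
\begin{equation}
PE=\sum_{j=1}^n\cos\theta_j\,\mathbf u_j\mathbf v_j^T,\qquad 0\le\theta_1\le\dots\le\theta_n=\pi/2 .
\label{eq:svd}
\end{equation}
The last angle is $\pi/2$ because the all-ones vector lies in the range of $E$ and in the kernel of $P$. For $\theta_j<\pi/2$ put $\bm\omega_j=X^+\mathbf u_j$. Then $X\bm\omega_j=\mathbf u_j$, and
\begin{equation}
S_B\bm\omega_j=X^T(PE)(PE)^T\mathbf u_j=\cos^2\theta_j\,S_T\bm\omega_j .
\end{equation}
Hence $\bm\omega_j$ is the $j$th discriminant direction, with eigenvalue $\lambda_j=\cot^2\theta_j$. This remains meaningful when $S_W$ is singular. With $W=(\bm\omega_1,\dots,\bm\omega_d)$, the reduced data set is
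\begin{equation}
Y_0=XW=(\mathbf u_1,\dots,\mathbf u_d).
\end{equation}
Here $W^TS_TW=I$, as in uncorrelated LDA \cite{Ye}.

The Fisher criterion depends only on the span of the chosen directions. We therefore call an $M\times r$ matrix $Y$ \emph{admissible} if
\begin{equation}
Y=Y_0O,\qquad O\in\mathbb C^{d\times r},\qquad OO^\dagger=I_d .
\end{equation}
The rows of an admissible matrix are the reduced vectors, written in $r\ge d$ coordinates. All their distances and inner products are exactly those of $Y_0$. Reference~\cite{YGL} uses the normalization $W^TS_WW=I$ and lists the directions in order. Corollary~\ref{cor} covers both conventions.

\section{Quantum Algorithm for LDA Dimensionality Reduction}\label{sec:3}

We are given a block-encoding $U_X$, that is, a unitary containing $X/\alpha$ as a submatrix in a known position. A query is one use of $U_X$ or $U_X^\dagger$, possibly controlled. The labels are supplied as a circuit for $E$. The quantum random access memory (QRAM) structure \cite{KP} assumed in Ref.~\cite{YGL} provides both in polylogarithmic time, with $\alpha=\|X\|_F$ \cite{CGJ}. Centering can be done inside the block-encoding \cite{Liu}.

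We are also given $d$ and numbers $\kappa,\tau,\Delta$, with the promise that the nonzero singular values of $X/\alpha$ lie in $[1/\kappa,1]$ and that
\begin{equation}
\theta_d\le\tau-\Delta/2,\qquad\theta_{d+1}\ge\tau+\Delta/2 .
\label{eq:gap}
\end{equation}
The target is the state
\begin{equation}
|\psi_Y\rangle=\frac1{\|Y\|_F}\sum_{i=1}^M\sum_{j=1}^ry_{ij}|i\rangle|j\rangle
\end{equation}
of an admissible $Y$. An algorithm \emph{reduces the data to $r$ coordinates with error $\epsilon$} if it outputs a classical record $\xi$ and a state $\rho_\xi$ such that, for some admissible matrices $Y_\xi$,
\begin{equation}
\E_\xi\,\langle\psi_{Y_\xi}|\rho_\xi|\psi_{Y_\xi}\rangle\ge1-\epsilon^2 .
\label{eq:task}
\end{equation}
The record lets the choice of coordinates depend on random bits and on earlier measurements. It may be empty. The definition excludes an unknown mixture of admissible states, such as random purification supplies \cite{TWZ}. Such a mixture does not provide the state preparation unitary that a later algorithm would call and invert.

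Throughout, $0<\epsilon\le1/2$ and
\begin{equation}
n_*=\min\{n,D\},\qquad\nu=\min\left\{\frac r{r-d+1},\frac1{\epsilon^2}\right\}.
\end{equation}
Note that $1\le\nu\le d$. The symbol $\tO$ hides factors polylogarithmic in $\kappa$, $n_*$, $1/\Delta$ and $1/\epsilon$.

\begin{theorem}\label{thm:upper}
For every $r\ge d$, the data can be reduced to $r$ coordinates with error $\epsilon$ using
\begin{equation}
\tO\left(\frac\kappa\Delta\sqrt{\frac{n_*}d}\;\nu\right)
\label{eq:upper}
\end{equation}
queries. The record describes a reusable unitary circuit $\mathcal U_\xi$ that obeys the same query bound and satisfies $\E_\xi\|\mathcal U_\xi|0\rangle-|\psi_{Y_\xi}\rangle|0\rangle\|^2\le\epsilon^2$, with $Y_\xi$ real.
\end{theorem}

\subsection{Basic Ideas}

We use three facts from Ref.~\cite{GSLW} (Corollary 18, Lemmas 22 and 25, and Corollary 67 of the arXiv version).

(F1) Let $f$ be a real polynomial of degree $k$ and definite parity, with $|f|\le1$ on $[-1,1]$. From $O(k)$ uses of a block-encoding of $A=\sum_j\sigma_j\mathbf a_j\mathbf b_j^T$ one obtains a block-encoding of $\sum_jf(\sigma_j)\mathbf a_j\mathbf b_j^T$ if $f$ is odd, and of $f(\sqrt{A^TA})$ if $f$ is even. An operator norm error $\delta$ in $A$ causes an error $O(k\sqrt\delta)$.

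(F2) For $0<\gamma,\delta\le1/2$ there is such an odd polynomial $\mathrm{sgn}_\gamma$, of degree $O(\gamma^{-1}\log\delta^{-1})$, that is within $\delta$ of $1$ on $[\gamma,1]$.

(F3) There is such an even polynomial, with the same degree bound, that is within $\delta$ of $\gamma/(2x)$ on $[\gamma,1]$.

We nest these transformations only to constant depth. All approximation and rounding errors can therefore be made smaller than any fixed power of $\epsilon\Delta/(\kappa n_*)$ at polylogarithmic cost, and we leave them out of the formulas.

\subsubsection{Extract the discriminant subspace}

Applying $\mathrm{sgn}_{1/(2\kappa)}$ to $X/\alpha$ gives the polar factor $Q$ of $X$, and $P=QQ^T$. Thus $PE$ is block-encoded with $\tO(\kappa)$ queries. We now filter its angles, as in Ref.~\cite{Ahammad}.

Let $f_\tau$ be the $2\pi$-periodic function that equals $1$ for $|\theta|<\tau$, equals $-1$ for $|\theta-\pi|<\tau$, and vanishes elsewhere. Convolve it with the probability density proportional to $[\sin(a\theta/2)/\sin(\theta/2)]^{2b}$, where $a=\lceil20/\Delta\rceil$. The bracket is at least $2a/\pi$ for $|\theta|\le\pi/a$, and its modulus is at most $2\pi/\Delta$ for $\Delta/2\le|\theta|\le\pi$. The density therefore has mass at most $a4^{-b}$ outside $[-\Delta/2,\Delta/2]$, and a logarithmic $b$ suffices.

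The convolution is bounded by $1$, is even, and changes sign under $\theta\mapsto\pi-\theta$. It is thus an odd polynomial in $\cos\theta$, of degree $\tO(1/\Delta)$. By Eqs.~(\ref{eq:svd}) and (\ref{eq:gap}), applying it to $PE$ block-encodes
\begin{equation}
J=Y_0V_0^T
\label{eq:J}
\end{equation}
with $V_0=(\mathbf v_1,\dots,\mathbf v_d)$. If $D<n$, we replace $J$ by $JJ^TQ$, which has the same form with $V_0=Q^TY_0$. In both cases $V_0$ is an $n_*\times d$ isometry, and one use of $J$ costs $\tO(\kappa/\Delta)$ queries.

\subsubsection{Choose the coordinates}

It remains to remove the unknown factor $V_0^T$. Fix $r'$ with $d\le r'\le\min\{r,2d\}$, and draw an $n_*\times r'$ matrix $G$ of independent standard Gaussians. This is the randomized range finder \cite{HMT}, and $G$ plays the role of the anchor state of Ref.~\cite{YGLW}. We have
\begin{equation}
JG=Y_0Z,\qquad Z=V_0^TG,
\end{equation}
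where $Z$ is a $d\times r'$ standard Gaussian matrix. Almost surely $Z$ has rank $d$, so the polar factor of $JG$,
\begin{equation}
Y=Y_0(ZZ^T)^{-1/2}Z,
\label{eq:polar}
\end{equation}
is admissible once it is padded with $r-r'$ zero columns.

The cost of forming $Y$ depends on the small singular values of $Z$. Let $N_\gamma$ be the number of its $d$ singular values that are at most $\gamma$, and put
\begin{equation}
\Phi_\gamma=\gamma^2\tr(ZZ^T+\gamma^2I)^{-1}\ge N_\gamma/2 .
\end{equation}
The following estimates are proved in Appendix~\ref{app:A}.

\begin{lemma}\label{lem:gauss}
Let $Z$ be a $d\times(d+s)$ standard Gaussian matrix.

(a) If $s=0$, then $\E\Phi_\gamma\le1+\gamma\sqrt d$ for every $\gamma>0$.

(b) If $d\ge2$ and $\gamma=(s+1)/(e^2\sqrt{d+s})$, then $\Pr[N_\gamma>0]\le e^{-s-1}$.

(c) If $s=0$ and $\gamma=1/(30\sqrt d)$, then $\Pr[\Phi_\gamma\le1/4]\ge1/2$.
\end{lemma}

Set $L=\lceil2\ln(1/\epsilon)\rceil\ge2$ and $\alpha_G=3\sqrt{n_*}+\sqrt{2L}$. The bound $\Pr[\|G\|>\sqrt{n_*}+\sqrt{r'}+t]\le e^{-t^2/2}$ \cite{DS} shows that $\|G\|\le\alpha_G$ except with probability $e^{-L}\le\epsilon^2$. In that case $G/\alpha_G$ can be block-encoded without queries.

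\subsubsection{Test the coordinates}\label{sec:test}

A square Gaussian matrix is too often nearly singular to give high precision, so in that case we test $G$ before using it. Searching for one small singular value among $d$ would cost an extra factor $\sqrt d$. We avoid this by adjoining a column to the matrix, an idea taken from Dalzell's linear system solver \cite{Dalzell}.

Let $\gamma\le1$, $\gamma'=\gamma/\alpha_G$ and $H=JG/\alpha_G$, and let $\mathrm{vec}\,J=\sum_{i,c}J_{ic}|i\rangle|c\rangle$. Consider the block row
\begin{equation}
C=\big(\,H\otimes I_{n_*}\quad\ \gamma'I\quad\ \gamma'\,\mathrm{vec}\,J\,\big).
\end{equation}
Applying $J$ to half of a maximally entangled state block-encodes $\mathrm{vec}\,J/\sqrt{n_*}$, and $\gamma'\sqrt{n_*}\le1$. Hence $C/\sqrt3$ is block-encoded with $O(1)$ uses of $J$. Since $CC^T\succeq\gamma'^2I$, facts (F1) and (F2) give $(CC^T)^{-1/2}C$ with $\tO(1/\gamma')$ uses of $J$.

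Apply this operator to the last basis vector. By Eq.~(\ref{eq:J}),
\[
\gamma'^2(\mathrm{vec}\,J)^T\big[(HH^T+\gamma'^2I)^{-1}\otimes I\big]\mathrm{vec}\,J=\Phi_\gamma .
\]
The Sherman--Morrison formula then shows that the block-encoding succeeds with probability
\begin{equation}
\gamma'^2(\mathrm{vec}\,J)^T(CC^T)^{-1}\mathrm{vec}\,J=\frac{\Phi_\gamma}{1+\Phi_\gamma}.
\end{equation}
This is at most $1/5$ if $\Phi_\gamma\le1/4$, and at least $1/3$ if $N_\gamma>0$. With $O(L)$ repetitions we accept in the first case and reject in the second, except with probability $\epsilon^2/L$.

\subsection{The Complete Algorithm}

(1) \emph{Select the parameters.} Let $s=\min\{r-d,d\}$. There are three cases.

\quad(a) If $\nu=\epsilon^{-2}$, take $r'=d$ and $\gamma=\epsilon^2\sqrt d$.

\quad(b) If $\nu<\epsilon^{-2}$ and $s\ge L$, take $r'=d+s$ and $\gamma=(s+1)/(e^2\sqrt{r'})$.

\quad(c) If $\nu<\epsilon^{-2}$ and $s<L$, take $r'=d$ and $\gamma=1/(30\sqrt d)$.

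(2) \emph{Fix the record.} In cases (a) and (b), draw $G$ once. In case (c), draw $O(L)$ candidates and keep the first that has norm at most $\alpha_G$ and passes the test of Sec.~\ref{sec:test}. The record is $G$, rounded to polylogarithmically many bits per entry. If no matrix of norm at most $\alpha_G$ is obtained, output an arbitrary circuit.

(3) \emph{Orthonormalize.} Apply $\mathrm{sgn}_{\gamma/\alpha_G}$ to $JG/\alpha_G$. Call the resulting block-encoded matrix $\widetilde Y$.

(4) \emph{Prepare the state.} Apply $\widetilde Y$ to half of a maximally entangled state of local dimension $r'$. This block-encodes the single column $\mathrm{vec}\,\widetilde Y/\sqrt{r'}$. Apply $\mathrm{sgn}_{1/2}$ to that column. The resulting unitary is $\mathcal U_\xi$.

\section{Runtime Analysis}\label{sec:4}

\subsection{Cost of the Algorithm}

\emph{Proof of Theorem~\ref{thm:upper}.} We first bound the error for a fixed $G$. The matrices $\widetilde Y$ and $Y$ of Eq.~(\ref{eq:polar}) differ only on the $N_\gamma$ singular directions of $Z$ below the threshold, so $\|\widetilde Y-Y\|_F\le2\sqrt{N_\gamma}$. Also $\|Y\|_F=\sqrt d$.

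If $N_\gamma\le d/64$, the column in step (4) has norm at least $\frac34\sqrt{d/r'}>\frac12$. Step (4) then normalizes it, and the output is within $4\sqrt{N_\gamma/d}$ of $|\psi_Y\rangle|0\rangle$. If $N_\gamma>d/64$, the distance is still at most $2$. In both cases
\begin{equation}
\|\mathcal U_\xi|0\rangle-|\psi_Y\rangle|0\rangle\|^2\le256\,N_\gamma/d .
\end{equation}

In case (a) we have $\epsilon^{-2}=\nu\le d$, so Lemma~\ref{lem:gauss}(a) gives $\E N_\gamma\le2+2\epsilon^2d\le4\epsilon^2d$. In case (b), Lemma~\ref{lem:gauss}(b) gives $N_\gamma=0$ except with probability $\epsilon^2$. In case (c), each candidate satisfies both $\Phi_\gamma\le1/4$ and $\|G\|\le\alpha_G$ with probability at least $1/2-e^{-2}>1/3$. Except with probability $O(\epsilon^2)$, some candidate is then accepted and every accepted candidate has $N_\gamma=0$.

The mean squared error is therefore $O(\epsilon^2)$ in all cases. Dividing $\epsilon$ by a constant makes it at most $\epsilon^2$ and changes $\nu$ by at most a constant factor. Equation~(\ref{eq:task}) follows because $1-|\langle a|b\rangle|^2\le\|a-b\|^2$ for unit vectors.

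For the cost, observe that $\sqrt d/\gamma=\nu$ in case (a). In the other cases $d/(s+1)\le\nu$, so $\sqrt d/\gamma$ is $O(\nu)$ in case (b) and at most $30L\nu$ in case (c). Steps (2)--(4) thus use $J$ a total of $\tO(\alpha_G/\gamma)=\tO(\sqrt{n_*/d}\,\nu)$ times, which gives Eq.~(\ref{eq:upper}). \hfill$\square$

Each use of $G$ takes $\tO(n_*d)$ gates, by a singular value decomposition and isometry synthesis \cite{Iten}. With QRAM, the quantum running time is therefore
\[
\tO\big((\kappa/\Delta+n_*d)\sqrt{n_*/d}\;\nu\big)\,\mathrm{polylog}(MD).
\]
Compiling the circuit takes classical time polynomial in $\kappa/\Delta$, $n_*$ and $\log(MD/\epsilon)$.

The common choice $d=n-1$ is simpler. There $\mathbf v_n\propto(\sqrt{M_1},\dots,\sqrt{M_n})^T$ is known. Use $J=\sum_{j<n}\mathbf u_j\mathbf v_j^T$, and let the columns of $G$ be an orthonormal basis of $\mathbf v_n^\perp$. Then $JG$ is already admissible, and $\tO(\kappa/\Delta)$ queries suffice with $r=d$.

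The next statement is proved in Appendix~\ref{app:C}. Its two parts can be combined.

\begin{corollary}\label{cor}
(i) If $\lambda_1\le\Lambda$, the normalization $W^TS_WW=I$ can be used at the price of a factor $(1+\Lambda)^{3/2}$, up to logarithms.

(ii) Suppose that $\theta_{j+1}-\theta_j\ge\Delta$ for all $j\le d$. Then one can take $r=d$ and $Y=(\pm\mathbf u_1,\dots,\pm\mathbf u_d)$, with a circuit of $\tO(\kappa\sqrt{n_*}/\Delta)$ queries. Finding the circuit takes $\tO((n_*+d\sqrt{n_*})\kappa/\Delta)$ queries once, and $\tau$ need not be given.
\end{corollary}

\subsection{Optimality}

\begin{theorem}\label{thm:lower}
Let $n_*\ge4d$, $r\ge d$, $\kappa\ge1$, $\tau=\pi/4$ and $0<\Delta\le\pi/4$. Every algorithm that reduces the data to $r$ coordinates with error $\epsilon\le1/2$ makes
\begin{equation}
\Omega\left(\frac\kappa\Delta\sqrt{\frac{n_*}d}\;\frac{\nu}{\log^3(2\nu)}\right)
\end{equation}
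queries in the worst case. This holds already for real data with two samples per class and $\lambda_1<6$, under either normalization of $W$.
\end{theorem}

\emph{The hard instances.} Let $D_0=\lfloor n_*/2\rfloor\ge2d$. Give each of $D_0$ features its own two classes, and hence four samples. The feature vanishes on all other samples. On its own four samples it equals $\mathbf f_b/\kappa$, where
\begin{equation}
\mathbf f_b=\frac{\cos\vartheta_b}2(1,1,-1,-1)^T+\frac{\sin\vartheta_b}2(1,-1,1,-1)^T,\qquad\vartheta_b=\frac\pi4+\frac\Delta2-b\Delta,
\end{equation}
and the first two samples form one class. The feature is \emph{marked} if $b=1$ and unmarked if $b=0$. All remaining entries of $X$ are zero, and $\alpha=1$.

Each of the $D_0$ features contributes the principal angle $\vartheta_b$, so the promise holds when exactly $d$ are marked. The admissible matrices are then $\mathcal IV$, where $\mathcal I:|j\rangle\mapsto|j\rangle\otimes\mathbf f_1$ is a fixed isometry, $V\in\mathbb C^{D_0\times r}$, and $VV^\dagger$ is the coordinate projector onto the marked features. The retained eigenvalues are all equal and at most $\cot^2(\pi/8)<6$, so both normalizations give the same states.

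For the oracle, choose a real unitary $U^{(b)}$ with first column $\mathbf f_b/\kappa\oplus\sqrt{1-\kappa^{-2}}$. The two columns are at distance at most $\eta=\Delta/\kappa$. Taking $U^{(1)}$ to be $U^{(0)}$ followed by a planar rotation gives $\|U^{(1)}-U^{(0)}\|\le\eta$. Let $U_X$ be the direct sum of these blocks over the features, padded by a fixed unitary.

We mark the features in groups of size $g$, where $1\le g\le d$. Write $d=gm+d_0$ with $0\le d_0<g$. Mark $d_0$ features permanently, form $N=\lfloor(D_0-d_0)/g\rfloor$ groups of $g$ features from the others, and leave the rest unmarked. An input $x\in\{0,1\}^N$, also viewed as a subset of $[N]$, says which groups are marked. Let $\Pi_x$ project onto all marked features. The promise holds on the slice $|x|=m$. We have $N\ge2m$ and $N\ge D_0/(4g)$, so
\begin{equation}
q:=m/N\le\min\{1/2,\;4d/D_0\}.
\label{eq:q}
\end{equation}

Purify a $T$-query algorithm, and let $\Psi(x)$ be its final state. This vector is defined for every $x\in\{0,1\}^N$. The first lemma says that it has low degree. It is an instance of the recording method \cite{Zhandry,HM}.

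\begin{lemma}\label{lem:degree}
Let the bits of $x$ be independent with mean $q$, and let $\Psi^{\ge k}$ be the part of degree at least $k\ge1$ in the corresponding Fourier expansion. Then $(\E\|\Psi^{\ge k}\|^2)^{1/2}\le(eT\eta\sqrt q/k)^k$.
\end{lemma}

\emph{Proof.} Put $\chi_i=(x_i-q)/\sqrt{q(1-q)}$. A query multiplies the state by a unitary of the form $\bar U+\sqrt{q(1-q)}\sum_i\chi_iA_i$. Here $\bar U$ and the $A_i$ do not depend on $x$, $\|A_i\|\le\eta$, and the $A_i$ act within mutually orthogonal subspaces.

Let $a_t(k)$ be the $L_2$ norm of the part of degree at least $k$ after $t$ queries. By unitarity, that part contributes at most $a_t(k)$ to $a_{t+1}(k)$. If $\Psi_S$ are the current Fourier coefficients, the only other contribution is
\[
\sqrt{q(1-q)}\sum_i\ \sum_{|S|=k-1,\ i\notin S}\chi_{S\cup\{i\}}A_i\Psi_S .
\]
Its terms are mutually orthogonal, so its norm is at most $\eta\sqrt q\,a_t(k-1)$. Since $a_t(0)=1$ and $a_0(k)=0$ for $k\ge1$, induction gives $a_T(k)\le\binom Tk(\eta\sqrt q)^k$. \hfill$\square$

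The second lemma says that a correct output has high degree. Norms of matrices and tensors in it are Frobenius norms.

\begin{lemma}\label{lem:frame}
Let $m\ge4$, $N\ge2m$, $r\le d+g/2$ and $p=\lceil\log_4(400(m+1))\rceil$. For $|x|=m$, let
\[
F(x)=\bigoplus_\xi V_\xi(x)\otimes\mathbf h_\xi(x),
\]
where $V_\xi(x)\in\mathbb C^{D_0\times r}$, $V_\xi(x)V_\xi(x)^\dagger=\Pi_x$, and the vectors $\mathbf h_\xi(x)$ satisfy $3/4\le\sum_\xi\|\mathbf h_\xi(x)\|^2\le1$. Suppose that a polynomial $A$ of degree at most $k$, where $k\ge1$, satisfies $\E\|F(x)-A(x)\|^2\le g/(1600p)$ for $x$ uniform on the slice. Then $k\ge m/(800p^2)$.
\end{lemma}

The proof is in Appendix~\ref{app:B}. Its idea is to mark one group too many and to average the frame over the $m+1$ valid inputs obtained by unmarking a group. The average has $d+g$ relevant rows but only $r$ columns, so it vanishes in at least $g/2$ directions. In those directions the frame consists entirely of fluctuation. We show that a bounded function close to low degree cannot fluctuate so much in any set of directions of that size.

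\emph{Proof of Theorem~\ref{thm:lower}.} By Eq.~(\ref{eq:q}) it suffices to show, for some $g$, that $T\eta\sqrt q=\Omega(\nu/\log^3(2\nu))$.

Suppose first that $\nu$ is below a large constant $\nu_0$. Take $g=1$ and $x$ uniform on the slice. Each feature is marked with probability $q$, so replacing the queries one at a time \cite{BBBV} gives $(\E\|\Psi(x)-\Psi(0)\|^2)^{1/2}\le T\eta\sqrt q$. Measuring the sample register of $\Psi(x)$ yields a sample of a marked feature with probability at least $3/4$. For $\Psi(0)$ the same event has average probability at most $q\le1/2$. Hence $T\eta\sqrt q\ge\sqrt{3/4}-\sqrt{1/2}$, as required.

Now let $\nu\ge\nu_0$. Then $r<2d$, $r-d\le2d/\nu$ and $\epsilon^2\le1/\nu$. Take $g=\lceil C_0(d/\nu)\log\nu\rceil$, where $C_0$ is a large constant and $\nu_0$ is chosen after $C_0$. Then $4\le m\le\nu$, $m=\Theta(\nu/\log\nu)$ and $r\le d+g/2$. Moreover $p=O(\log\nu)$, with a constant independent of $C_0$.

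Split $\Psi=\bigoplus_\xi\Psi_\xi$ according to the record. For $|x|=m$, write $Y_\xi=\mathcal IV_\xi(x)$ and put $\mathbf h_\xi(x)=(\langle\psi_{Y_\xi}|\otimes I)\Psi_\xi(x)$. Equation~(\ref{eq:task}) says that $\sum_\xi\|\mathbf h_\xi(x)\|^2\ge1-\epsilon^2$. This defines a function $F$ as in Lemma~\ref{lem:frame}, and
\[
\|F(x)-\sqrt d\,\mathcal I^\dagger\Psi(x)\|^2\le\epsilon^2d\le d/\nu .
\]

Let $k=\lceil\max\{2eT\eta\sqrt q,\ 2+\log_2\nu\}\rceil$. Lemma~\ref{lem:degree} gives $\E\|\Psi^{\ge k}\|^2\le4^{-k}$ under the product measure. The slice has probability at least $1/\sqrt{8m}$ under that measure (Ref.~\cite{MS}, Chapter 10, Lemma 7). On the slice we therefore have $\E\|\Psi^{\ge k}\|^2\le\sqrt{8m}\,4^{-k}\le1/\nu$.

The polynomial $A=\sqrt d\,\mathcal I^\dagger(\Psi-\Psi^{\ge k})$ has degree below $k$ and satisfies $\E\|F-A\|^2\le4d/\nu$. For large $C_0$ this is at most $g/(1600p)$. Lemma~\ref{lem:frame} now gives $k\ge m/(800p^2)=\Omega(\nu/\log^3\nu)$. For large $\nu_0$ this exceeds $3+\log_2\nu$, so $k=\lceil2eT\eta\sqrt q\rceil$, and the theorem follows. \hfill$\square$

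\subsection{Comparison with Earlier Algorithms}

Table~\ref{tab} collects the bounds. Its second row is what one obtains by inserting the angle filter of Ref.~\cite{Ahammad} into the whitening scheme of Ref.~\cite{KL} and amplifying. For $n<D$ and $r=2d$, Theorem~\ref{thm:upper} makes fewer queries by a factor $\sqrt{D/n}$, and it shortens the output from $D$ coordinates to $2d$.

\begin{table}[h]
\caption{\label{tab}Cost of preparing the reduced data state, without logarithmic factors. The first row assumes polylogarithmic $d$. By Theorem~\ref{thm:lower}, the last two rows are optimal for $n_*\ge4d$.}
\begin{ruledtabular}
\begin{tabular}{lcl}
Method & Coordinates & Cost\\ \hline
Yu, Guo and Lin \cite{YGL} & $d$ & $\sqrt D\,(k_\lambda^{3.5}\epsilon_\lambda^{-3}+k_\sigma^{4.5}\epsilon_\sigma^{-3})$\\
Whitening and filtering \cite{KL,Ahammad} & $D$ & $(\kappa/\Delta)\sqrt{D/d}$\\
Theorem~\ref{thm:upper} & $2d$ & $(\kappa/\Delta)\sqrt{n_*/d}$\\
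Theorem~\ref{thm:upper} & $d$ & $(\kappa/\Delta)\sqrt{n_*/d}\,\min\{d,\epsilon^{-2}\}$\\
\end{tabular}
\end{ruledtabular}
\end{table}

To compare with Eq.~(\ref{eq:old}) in its own parameters, take centered data in QRAM with classes of equal size, invertible $S_W$ and $\lambda_1=\Theta(1)$. The algorithm of Ref.~\cite{YGL} inverts all of the trace-normalized $S_W$ only if $k_\lambda\ge\tr S_W/\lambda_{\min}(S_W)$. Since $S_W\preceq S_T\preceq(1+\lambda_1)S_W$, we may take $\kappa^2=\tr S_T/\lambda_{\min}(S_T)=O(k_\lambda)$. That algorithm also needs $\epsilon_\lambda$ to be below the gaps between the leading normalized eigenvalues, and the corresponding angle gaps are then $\Omega(\epsilon_\lambda)$. After its one-time setup, Corollary~\ref{cor} thus prepares the same ordered state with
\[
\tO\big(\sqrt{n_*}\,k_\lambda^{0.5}\,\epsilon_\lambda^{-1}\big)
\]
queries per copy, in place of $\sqrt D\,k_\lambda^{3.5}\epsilon_\lambda^{-3}$. The error of the state enters only through logarithms.

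\section{Conclusions}\label{sec:5}

For $n_*\ge4d$, the query complexity of LDA dimensionality reduction is $\widetilde\Theta((\kappa/\Delta)\sqrt{n_*/d}\,\nu)$. Its factors are the costs of resolving the gap, finding the discriminant subspace, and giving that subspace coordinates. The last cost disappears when the output register has one spare qubit. For $d\ge\epsilon^{-2}$, removing that qubit changes the dependence on precision from polylogarithmic to quadratic.

The lower bound treats the block-encoding as a black box, so it does not cover algorithms that also read individual entries from QRAM. We do not claim optimality for $n_*<4d$ or for the ordered output of Corollary~\ref{cor}(ii). Finally, the Frobenius normalization of QRAM forces $\kappa\ge\sqrt{\operatorname{rank}X}$, and low-rank discriminant analysis has classical sampling algorithms \cite{Chia}. We therefore claim no exponential advantage over classical algorithms with comparable access.

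\appendix

\section{PROOF OF LEMMA~\ref{lem:gauss}}\label{app:A}

(a) Let $R=(ZZ^T+\gamma^2I)^{-1}$ and $\Phi=\Phi_\gamma$, so that $\tr(Z^TRZ)=d-\Phi$. Let $\mathbf z_a$ be column $a$ of $Z$. Then
\[
\frac{\partial(RZ)_{ia}}{\partial Z_{ia}}=R_{ii}-R_{ii}\,\mathbf z_a^TR\mathbf z_a-(R\mathbf z_a)_i^2 .
\]
Sum over $i$ and $a$ and integrate by parts against the Gaussian density. Since $R^2ZZ^T\preceq R$, we get
\[
d-\E\Phi=\E\big[\Phi\tr R-\tr(R^2ZZ^T)\big]\ge\gamma^{-2}\,\E[\Phi^2-\Phi].
\]
Thus $(\E\Phi)^2-\E\Phi\le\gamma^2d$, which implies $\E\Phi\le1+\gamma\sqrt d$.

(b) For $d\ge2$, Chen and Dongarra \cite{ChenD} proved that
\begin{equation}
\Pr[\sigma_{\min}(Z)\le\gamma]\le\frac1{\sqrt{2\pi(s+1)}}\left(\frac{e\gamma\sqrt{d+s}}{s+1}\right)^{s+1};
\label{eq:CD}
\end{equation}
see also Proposition A.3 of Ref.~\cite{HMT}. Substituting $\gamma$ gives the claim.

(c) Put $\gamma_0=1/\sqrt d$. By (a) and Markov's inequality, $\Phi_{\gamma_0}\le8$ with probability at least $3/4$. By Eq.~(\ref{eq:CD}), or directly when $d=1$, we have $\sigma_{\min}(Z)\ge\gamma_0/5$ with probability at least $3/4$. When both events occur, every singular value $\sigma$ satisfies
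\[
\frac{\gamma^2}{\sigma^2+\gamma^2}\le\frac{\gamma^2}{\sigma^2}\le26\,\frac{\gamma^2}{\gamma_0^2}\cdot\frac{\gamma_0^2}{\sigma^2+\gamma_0^2}.
\]
Hence $\Phi_\gamma\le26\cdot8/900<1/4$. \hfill$\square$

\section{PROOF OF LEMMA~\ref{lem:frame}}\label{app:B}

Choose a uniform subset $y\subset[N]$ of size $m+1$, and then independent uniform elements $z,z_0\in y$. The sets $x=y\setminus\{z\}$ and $x_0=y\setminus\{z_0\}$ are both uniform on the slice. Write $\omega=(y,z_0)$. For a random vector $\phi$, define the seminorm
\[
\sd(\phi)=\big(\E\|\phi-\E[\phi\mid\omega]\|^2\big)^{1/2}\le\big(\E\|\phi\|^2\big)^{1/2}.
\]
We abbreviate $F(x)$ to $F$ and put $w=\lceil g/2\rceil$. Then $w\le d$ and $w\le d+g-r$, and $\|F\|^2\le d$ everywhere on the slice.

\emph{Step 1: a smoothed version of $F$.} Set $t=1/(2pk)$. Given $y$ and $z$, choose uniformly a set of $m-1$ disjoint pairs, each with one element in $x$ and one outside $y$. This is possible because $N\ge2m$. For $1\le j\le p$, obtain $x^{(j)}$ from $x$ by exchanging the two elements of each pair independently with probability $\pi_j=(1-e^{-j^2t})/2$. We extrapolate these noisy values to zero noise with the weights of a central difference:
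\begin{equation}
B_j=\E[F(x^{(j)})\mid y,z],\qquad B=\sum_{j=1}^p\beta_jB_j,\qquad\beta_j=2(-1)^{j+1}\binom{2p}{p+j}\Big/\binom{2p}p .
\end{equation}
The weights satisfy $1+\sum_j|\beta_j|=4^p/\binom{2p}p\le2\sqrt p$.

Condition on $z$, on the unordered pairs, and on the part of $x$ outside the pairs. All triples consisting of $z$, $x$ and the pairs are equally likely. The choice of the element of each pair that lies in $x$ is therefore uniform on a cube $\{0,1\}^{m-1}$. On this cube, $A$ has degree at most $k$, and averaging over the exchanges multiplies Fourier level $l$ by $e^{-j^2tl}$. The identity minus the $\beta$-weighted sum of these averages multiplies level $l$ by $\mu(tl)$, where
\begin{equation}
\mu(v)=1-\sum_{j=1}^p\beta_je^{-j^2v}=\binom{2p}p^{-1}\,\E\big(2\sin(\varphi/2)\big)^{2p}
\end{equation}
and $\varphi$ is a centered Gaussian of variance $2v$. The second equality follows from $(2\sin(\varphi/2))^{2p}=\sum_{|j|\le p}(-1)^j\binom{2p}{p+j}e^{\mathrm ij\varphi}$.

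It follows that $0\le\mu(v)\le2\sqrt p$, and that $\mu(v)\le\E\varphi^{2p}/\binom{2p}p=p!\,v^p\le(pv)^p$. In particular, $\mu(tl)\le2^{-p}$ for $l\le k$. On each cube, the part of $F$ above level $k$ has $L_2$ norm at most that of $F-A$. Use Parseval's identity on each cube, and then Jensen's inequality to average over the pairs. Since $d\le g(m+1)$, we obtain
\begin{equation}
\E\|F-B\|^2\le4^{-p}d+4p\,\E\|F-A\|^2\le\frac g{400}+\frac g{400}\le\frac w{100}.
\label{eq:FB}
\end{equation}

\emph{Step 2: the fluctuations are small in every set of directions.} We need an elementary sampling inequality. Let $u$ be a uniform $b$-element subset of $y$, let $z$ be uniform in $u$, and let $\phi(u)$ be vector valued. Put $\bar\phi(z)=\E[\phi\mid z]-\E\phi$. Then
\[
\E\|\bar\phi\|^2=\E\Big\langle\phi(u),\frac1b\sum_{i\in u}\bar\phi(i)\Big\rangle\le\big(\E\|\phi\|^2\big)^{1/2}\Big(\frac1b\,\E\|\bar\phi\|^2\Big)^{1/2},
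\]
because the variance of a sample mean without replacement is at most $1/b$ times the population variance. Hence
\begin{equation}
\E\|\bar\phi\|^2\le\E\|\phi\|^2/b .
\label{eq:sample}
\end{equation}

Let $K=\bigoplus_\xi K_\xi$, where each $K_\xi$ is an orthogonal projector on $\mathbb C^{D_0}$ that depends only on $\omega$ and acts on the row index. Suppose that $\|KF(x')\|\le R$ for all $x'$ on the slice.

Let $\ell$ be the number of exchanged pairs, which is binomial with parameters $m-1$ and $\pi_j$. We have $x^{(j)}=(y\setminus u)\cup f$, where $u$ consists of $z$ and the removed elements, and $f$ consists of the added ones. Given $\omega$, the pair $(\ell,f)$ is independent of $z$. Given $(\omega,\ell,f)$, the set $u$ is a uniform $(\ell+1)$-element subset of $y$, and $z$ is uniform in $u$. Equation~(\ref{eq:sample}) and the convexity of the variance give
\[
\sd(KB_j)^2\le R^2\,\E\frac1{\ell+1}\le\frac{R^2}{m\pi_j}\le\frac{8pk}m\,R^2,
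\]
where we used $\pi_j\ge t/4$. Summing with the weights $\beta_j$ and using Eq.~(\ref{eq:FB}), we find
\[
\sd(KF)\le0.1\sqrt w+\zeta R,\qquad\zeta=p\sqrt{32k/m}.
\]

For $K=I$ we may take $R=\sqrt d$. If every $K_\xi$ has rank $w$, then $\|KF(x')\|^2=\sum_\xi\|\mathbf h_\xi(x')\|^2\tr(K_\xi\Pi_{x'})\le w$, and we may take $R=\sqrt w$. In these two cases,
\begin{equation}
\sd(F)\le(0.1+\zeta)\sqrt d,\qquad\sd(KF)\le(0.1+\zeta)\sqrt w .
\label{eq:small}
\end{equation}

\emph{Step 3: the rank forces large fluctuations.} Write $\mathbf h_\xi(x_0)=\bar a_\xi\mathbf e_\xi$, with $\bar a_\xi\ge0$ and $\mathbf e_\xi$ a unit vector. Both depend only on $\omega$. Put $a_\xi=\langle\mathbf e_\xi,\mathbf h_\xi(x)\rangle$.

The matrix $\E[a_\xi V_\xi(x)\mid\omega]$ has $r$ columns. They all lie in the range of $\Pi_y$, which has dimension $d+g\ge r+w$. We can therefore choose a projector $K_\xi\preceq\Pi_y$ of rank $w$, depending only on $\omega$, such that
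\[
\E[a_\xi K_\xi V_\xi(x)\mid\omega]=0 .
\]
Contracting the last tensor factor of each summand with $\mathbf e_\xi$ cannot increase $\sd$, and it turns $KF$ into a vector of conditional mean zero. Thus
\begin{equation}
\sd(KF)^2\ge\E\sum_\xi|a_\xi|^2\tr(K_\xi\Pi_x).
\label{eq:kernel}
\end{equation}

We compare $|a_\xi|$ with $\bar a_\xi$. Each group in $y$ belongs to $x$ with probability $m/(m+1)\ge4/5$, so $\E[\Pi_x\mid\omega]\succeq\frac45\Pi_y$. Together with $\sum_\xi\bar a_\xi^2\ge3/4$, this gives
\begin{equation}
\E\sum_\xi\bar a_\xi^2\tr(K_\xi\Pi_x)\ge0.6\,w .
\label{eq:main}
\end{equation}
After contraction with $\mathbf e_\xi$, the $\xi$th summands of $F(x)$ and $F(x_0)$ have norms $\sqrt d\,|a_\xi|$ and $\sqrt d\,\bar a_\xi$. Since $x$ and $x_0$ are independent and identically distributed given $y$,
\begin{equation}
d\;\E\sum_\xi(|a_\xi|-\bar a_\xi)^2\le\E\|F(x)-F(x_0)\|^2=2\sd(F)^2 .
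\label{eq:garbage}
\end{equation}
Apply the triangle inequality in the $L_2$ norm weighted by $\tr(K_\xi\Pi_x)\le w$. Equations~(\ref{eq:kernel})--(\ref{eq:garbage}) yield
\[
\sd(KF)\ge\sqrt w\,\big(\sqrt{0.6}-\sqrt{2/d}\,\sd(F)\big).
\]
Combining this with Eq.~(\ref{eq:small}) gives $(1+\sqrt2)(0.1+\zeta)\ge\sqrt{0.6}$. Hence $\zeta\ge0.2$, that is, $k\ge m/(800p^2)$. \hfill$\square$

\section{PROOF OF COROLLARY~\ref{cor}}\label{app:C}

(i) Since $\bm\omega_j^TS_W\bm\omega_j=\sin^2\theta_j$, the new normalization replaces $\mathbf u_j$ by $\mathbf u_j/\sin\theta_j$. Put $b=\frac12(1+\Lambda)^{-1/2}\le\sin\theta_1$ and $A=(I-EE^T)P$. Then $A^TA\mathbf u_j=\sin^2\theta_j\mathbf u_j$ for $j\le d$. By (F3), $\tO(\kappa/b)$ queries block-encode a contraction that multiplies $\mathbf u_j$ by $b/(2\sin\theta_j)$.

Applied to the sample register of $|\psi_Y\rangle$, this contraction gives the new target state with amplitude at least $b/2$. We normalize with $\mathrm{sgn}_{b/4}$. An error $\delta\le b/4$ in $|\psi_Y\rangle$ becomes at most $4\delta/b$, and a larger one becomes at most $2\le8\delta/b$. It therefore suffices to run Theorem~\ref{thm:upper} with error $b\epsilon/8$, which increases $\nu$ by a factor $O(b^{-2})$. The normalization uses that circuit and the contraction $\tO(1/b)$ times. The total cost grows by a factor $b^{-3}$, up to logarithms.

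(ii) Run singular value estimation \cite{KP,CGJ} on $PE$, or on $E^TQ$ if $D<n$, with a maximally mixed input. One run takes $\tO(\kappa/\Delta)$ queries and returns a uniformly random one of $n_*$ angles to within $\Delta/8$. After $\tO(n_*)$ runs, every angle has appeared and every estimate is accurate, except with probability $\epsilon^2$. The estimates of $\theta_1,\dots,\theta_d$ form $d$ separate clusters. Choose $\hat\theta_j$ from the $j$th cluster, and put $\tau_j=\hat\theta_j+\Delta/2$ and $\tau_0=0$. Each $\tau_j$ with $j\ge1$ lies between $\theta_j$ and $\theta_{j+1}$, at distance at least $3\Delta/8$ from both.

Smoothing $f_{\tau_j}-f_{\tau_{j-1}}$ as before gives a rank-one matrix of the form (\ref{eq:J}) with range spanned by $\mathbf u_j$. Apply case (c) of the algorithm to it, with $d=r'=1$ and $\gamma=1/30$. With $\tO(\kappa\sqrt{n_*}/\Delta)$ queries, this finds a circuit of the same cost that prepares $\pm|\mathbf u_j\rangle|0\rangle$ with mean squared error $O(\epsilon^2)$. The sign is fixed by the record.

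The $d$ circuits have the same sequence of queries and differ only in their other gates. Running them controlled on $d^{-1/2}\sum_j|j\rangle$ therefore takes no additional queries. It prepares $d^{-1/2}\sum_j\pm|\mathbf u_j\rangle|j\rangle$ with mean squared error $O(\epsilon^2)$, and dividing $\epsilon$ by a constant completes the proof. \hfill$\square$

\end{document}
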